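\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\rep{\operatorname{rep}}
\newcommand\xx{\mathbf{x}}
\newcommand\LL{\mathcal{L}}
\newcommand\Ntau{\mathcal{N}_\tau}
\newcommand{\abk}[1]{\rho^{#1}_{\mathbf{x}}}
\newcommand{\interv}[2]{[#1\mathinner{{\ldotp}{\ldotp}}#2)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\title[A Direct Automaton for Generalized Abelian Complexity]{A Direct Automaton for the Generalized Abelian Complexity of Pisot Type Substitutive Sequences}
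\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $k$-abelian complexity of a sequence counts its factors of each length, two factors being identified when every word of length at most $k$ occurs equally often in both. Couvreur, Delacourt, Ollinger, Popoli, Shallit, and Stipulanti proved that, for the fixed point of a primitive substitution satisfying a Pisot condition, this function is automatic in the associated Dumont--Thomas numeration system. We give a short proof, including effectivity, that uses only elementary linear algebra. The automaton is written down directly: its states are sets of relative Parikh vectors labeled by two blocks, and its transitions are given by one affine formula. The same construction shows that the $k$-abelian complexity of the fixed point of any primitive substitution is automatic as soon as it is bounded.
\end{abstract}

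\maketitle

\section{Introduction}
\label{sec:intro}

Let $\xx$ be an infinite sequence over a finite alphabet. Its \emph{abelian complexity}~\cite{RSZ} counts the factors of each length up to a permutation of their letters. The \emph{$k$-abelian complexity} $\abk{k}$ of Karhum\"aki et al.~\cite{KSZ} is a refinement that keeps track of all blocks of length at most $k$. (Definitions are given in Section~\ref{sec:def}.)

When $\xx$ is generated by a substitution, one would like to read $\abk{k}(n)$ from the digits of $n$. For $k=1$, a finite automaton does so for the Tribonacci sequence~\cite{TurekTrib}, for balanced Parry words~\cite{TurekParry}, for Parikh-collinear fixed points~\cite{RSW}, and under the synchronization hypothesis of Shallit~\cite{Shallit}. Some hypothesis is needed: contrary to a conjecture in~\cite{PRRV}, the abelian complexity of an automatic sequence need not even be regular~\cite{ARRSS}.

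The main theorem of Couvreur et al.~\cite[Theorems~30 and~39, Corollary~41]{CDOPSS} concerns the fixed point of a primitive substitution $\tau$. If the substitution $\tau_2$ induced on length-$2$ factors is ultimately Pisot, then every $\abk{k}$ is bounded and is computed by an effectively constructible automaton in the Dumont--Thomas numeration system of $\tau$. For $k=1$ it suffices that $\tau$ be ultimately Pisot. Their proof draws on Adamczewski's balance theorems~\cite{Adamczewski}, on the spectra of the induced substitutions~\cite{Queffelec}, and on the sequence automata of Carton et al.~\cite{CCDO}, which provide addition, synchronized Parikh vectors, and conversion between numeration systems. It then passes through first-order logic, path counting, and the automaticity of bounded regular sequences. One can also reach automaticity through uniform factor-balancedness (see~\cite{EPS} and~\cite[Theorem~9]{CDOPSS}), but that route again needs addition, logic, and regular sequences.

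We prove this theorem (Theorem~\ref{thm:main}) without any of these results. With an integer $n$ we associate the Parikh vectors of all factors of length \emph{approximately} $n$, taken relative to the prefix of length $n$ and labeled by the blocks at the two ends. Only finitely many such sets occur. Since desubstitution shrinks the error in the length, the set attached to $n$ determines the set attached to any integer obtained by appending a digit to $n$. These sets are the states of the automaton.

The closest earlier argument is Turek's for balanced Parry words and $k=1$~\cite{TurekParry}. The use of labeled relative Parikh vectors as states, and the division into three steps (finiteness, transition, output), are his. He keeps the length equal to $n$, stores a long context around the right end of each factor, and corrects the length by a case analysis after each substitution. Letting the length vary removes the context and the cases, and one formula then serves all substitutions and all $k$. Our triples are also relatives of the templates of~\cite{CR,RR} and of the carries in addition automata~\cite{Frougny,CCDO}. The two estimates in Section~\ref{sec:pisot proof} are classical in substance~\cite{Rauzy,Adamczewski,Queffelec}, and we include their short proofs.

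Section~\ref{sec:def} fixes the notation. Section~\ref{sec:automaton} builds the automaton from two estimates. Section~\ref{sec:pisot} derives these estimates from the Pisot condition, which completes the proof, and then shows that boundedness of $\abk{k}$ is already enough for automaticity. Section~\ref{sec:open} contains two questions. We do not revisit the two-dimensional or the computer-assisted results of~\cite{CDOPSS}.

\section{Definitions and Notations}
\label{sec:def}

\subsection{Words and substitutions}

Positions in words start at $0$, and $z\interv{i}{j}$ stands for $z[i]\cdots z[j-1]$. We write $|z|_t$ for the number of occurrences of a nonempty word $t$ in $z$, and $\psi(z)$ for the \emph{Parikh vector} of $z$, the column vector counting each letter. The set of length-$n$ factors of $\xx$ is $\LL_n$. For $k\ge1$, the \emph{$k$-abelian complexity} $\abk{k}(n)$ is the number of distinct vectors $(|z|_t)_{1\le |t|\le k}$ with $z\in\LL_n$. The sum of the coordinates of a vector $v$ is $\sigma(v)$, and $\|\cdot\|$ is the $\ell^1$ norm or the corresponding operator norm.

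The \emph{incidence matrix} of a substitution $\tau\colon A\to A^*$ has columns $\psi(\tau(b))$, $b\in A$. The substitution is \emph{primitive} if a power of this matrix is positive. It is \emph{ultimately Pisot} if the characteristic polynomial is a power of $X$ times the minimal polynomial of a Pisot number $\theta$. All we use of this is that $\theta>1$ is a simple eigenvalue and that the other eigenvalues have modulus less than $1$.

Throughout, $\tau$ is primitive and \emph{prolongable} on a letter $a$, that is, $\tau(a)$ begins with $a$ and has length at least $2$. Its fixed point starting with $a$ is $\xx$. Thus $\tau$ is nonerasing, every letter occurs in $\xx$, and $\min_b|\tau^p(b)|\to\infty$ as $p\to\infty$. We put $K=\max_b|\tau(b)|$.

\subsection{Dumont--Thomas numeration and sliding blocks}

Let $f(n)=|\tau(\xx\interv{0}{n})|$. A digit $d$ is \emph{admissible} for $n$ if $0\le d<|\tau(\xx[n])|$. Every $N\in\NN$ can be written uniquely as
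\[
N=f(n)+d,\qquad d\text{ admissible for }n.
\]
We call $n$ the \emph{parent} of $N$. If $N>0$, then $n<N$. The \emph{Dumont--Thomas numeration system} $\Ntau$~\cite{DT} is defined by $\rep(0)=\varepsilon$ and $\rep(N)=\rep(n)\,d$ for $N>0$. This is the system used in~\cite{CDOPSS}: since $\xx[N]=\tau(\xx[n])[d]$ and $N$ increases with $(n,d)$ in lexicographic order, the words $\rep(0),\rep(1),\ldots$ list in radix order the paths without leading zeros that start at $a$ in the graph $b\xrightarrow{d}\tau(b)[d]$.

A sequence $s$ is \emph{$\Ntau$-automatic} if a deterministic finite automaton with output (DFAO) returns $s(n)$ on input $\rep(n)$, with or without leading zeros.

Fix $k\ge1$ and let $y_n=\xx\interv{n}{n+k}$, viewed as a letter of the alphabet $\LL_k$. For $u\in\LL_k$, let $\tau_k(u)$ be the list of the first $|\tau(u[0])|$ length-$k$ factors of $\tau(u)$. This defines a substitution $\tau_k$ on $\LL_k$, with $\tau_1=\tau$. Let $M_k$ be its incidence matrix, and set
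\[
P_k(n)=\psi(y_0\cdots y_{n-1}),\qquad c(u,d)=\psi\bigl(\tau_k(u)\interv{0}{d}\bigr).
\]
These vectors lie in $\ZZ^{\LL_k}$, and $\sigma(P_k(n))=n$. The word $\tau(y_n)$ occurs in $\xx$ at position $f(n)$. Hence, for $d$ admissible for $n$,
\begin{equation}\label{eq:rec}
y_{f(n)+d}=\tau_k(y_n)[d],\qquad P_k(f(n)+d)=M_kP_k(n)+c(y_n,d).
\end{equation}
The function $f$ is the same for all $k$, so only one numeration system is involved.

\section{The case of bounded discrepancy}
\label{sec:automaton}

The construction rests on two estimates. In what follows, $O(1)$ denotes a quantity bounded in terms of $\tau$ and $k$ only.

\begin{definition}
The sequence $\xx$ has \emph{bounded $k$-discrepancy} if, for some vector $\mu$,
\begin{equation}\label{eq:disc}
P_k(n)=n\mu+O(1).
\end{equation}
A pair of real numbers $(\theta,C)$ with $\theta>1$ is an \emph{expansion bound} if
\begin{equation}\label{eq:exp}
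|N-\theta n|\le C\qquad\text{whenever $n$ is the parent of $N$.}
\end{equation}
\end{definition}

In this section we assume both estimates and write $P=P_k$ and $M=M_k$. Choose an integer $R\ge k-1$ such that $R+3C\le\theta R$, and define
\[
S(n)=\bigl\{\bigl(y_i,\;y_j,\;P(j)-P(i)-P(n)\bigr)\;:\;i,j\in\NN,\ |j-i-n|\le R\bigr\}.
\]
The third component $v$ of such a triple records the error in length: $\sigma(v)=j-i-n$.

\begin{lemma}[Finiteness]\label{lem:finite}
There are only finitely many distinct sets $S(n)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:disc}, the integer vector $P(j)-P(i)-P(n)=(j-i-n)\mu+O(1)$ is bounded when $|j-i-n|\le R$. So all the sets $S(n)$ lie in one finite set.
\end{proof}

\begin{lemma}[Transition]\label{lem:transition}
Let $N=f(n)+d$ with $d$ admissible for $n$. Then $S(N)$ is the set of all triples
\begin{equation}\label{eq:step}
\bigl(\tau_k(u)[r],\;\tau_k(w)[s],\;v'\bigr),\qquad v'=Mv+c(w,s)-c(u,r)-c(y_n,d),
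\end{equation}
such that $(u,w,v)\in S(n)$, $0\le r<|\tau_k(u)|$, $0\le s<|\tau_k(w)|$, and $|\sigma(v')|\le R$.
\end{lemma}

\begin{proof}
Suppose that $(u,w,v)\in S(n)$ comes from the pair $(i,j)$, and put $I=f(i)+r$ and $J=f(j)+s$. By~\eqref{eq:rec}, the triple~\eqref{eq:step} equals $(y_I,y_J,P(J)-P(I)-P(N))$. It belongs to $S(N)$ when $|\sigma(v')|=|J-I-N|\le R$.

Conversely, let $|J-I-N|\le R$, and let $i$ and $j$ be the parents of $I$ and $J$. By~\eqref{eq:exp},
\[
\theta\,|j-i-n|\le|J-I-N|+3C\le R+3C\le\theta R.
\]
So $(i,j)$ contributes a triple to $S(n)$, and~\eqref{eq:step} turns it into the triple of $(I,J)$.
\end{proof}

For a vector $v\in\ZZ^{\LL_k}$ and a word $t$ with $1\le|t|\le k$, let $v\langle t\rangle$ be the sum of the coordinates of $v$ indexed by the blocks beginning with $t$. For $w\in\LL_k$, put
\[
\Phi(w,v)=\Bigl(v\langle t\rangle+\bigl|w\interv{0}{k-1}\bigr|_t\Bigr)_{1\le|t|\le k}.
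\]

\begin{lemma}[Output]\label{lem:output}
For $n\ge k$, we have
\[
\abk{k}(n)=\#\bigl\{\Phi(w,v)\;:\;(u,w,v)\in S(n),\ \sigma(v)=1-k\bigr\}.
\]
\end{lemma}

\begin{proof}
As $R\ge k-1$, the triples in question are those of the pairs $(i,j)$ with $i\in\NN$ and $j=i+n-k+1$. The length-$k$ factors of $z=\xx\interv{i}{i+n}$ are $y_i,\ldots,y_{j-1}$, and its last $k-1$ letters form $y_j\interv{0}{k-1}$. An occurrence in $z$ of a word of length at most $k$ either is a prefix of one of these blocks or lies within the last $k-1$ letters, and not both. Thus
\[
(|z|_t)_t=\Phi\bigl(y_j,P(j)-P(i)\bigr)=\Phi\bigl(y_j,P(j)-P(i)-P(n)\bigr)+\bigl(P(n)\langle t\rangle\bigr)_t.
\]
The last term does not depend on $i$, so it does not affect the number of distinct vectors.
\end{proof}

The three lemmas describe the automaton.

\begin{proposition}\label{pro:automaton}
If $\xx$ has bounded $k$-discrepancy and there is an expansion bound, then $\abk{k}$ is $\Ntau$-automatic. A DFAO for it can be computed from $\tau$, $a$, $k$, and $R$.
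\end{proposition}

\begin{proof}
Take as states the values of $q(n)=(\min(n,k),y_n,S(n))$. There are finitely many by Lemma~\ref{lem:finite}. The block $y_n$ tells which digits $d$ are admissible for $n$. Moreover, $q(n)$ and $d$ determine $q(f(n)+d)$. For the last two components this is~\eqref{eq:rec} and Lemma~\ref{lem:transition}. For the first, either $n<k$ and $n$ is known, or $f(n)+d\ge n\ge k$. This defines the transitions. The initial state $q(0)$ has a loop labeled $0$, and $\rep(n)$ leads from $q(0)$ to $q(n)$. Finally, $q(n)$ determines $\abk{k}(n)$, by Lemma~\ref{lem:output} if $n\ge k$, and because $n$ is known and $\abk{k}(n)=\#\LL_n$ if $n<k$.

It remains to compute this automaton. For each $m\ge1$, the first identity in~\eqref{eq:rec} shows that $\LL_m$ is the closure of $\{\xx\interv{0}{m}\}$ under the maps $u\mapsto\tau_m(u)[d]$, so it is computable. The set $S(0)$ is read from $\LL_{R+k}$. Starting at $q(0)$, apply the transitions until no new state appears, and then compute the outputs.
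\end{proof}

\section{The case of Pisot substitutions}
\label{sec:pisot}

\subsection{Abelian and generalized abelian complexity}
\label{sec:pisot proof}

We now obtain the two estimates from the Pisot condition.

\begin{remark}\label{rem:line}
To prove~\eqref{eq:disc}, it suffices to show that $P_k(n)=t_ne+O(1)$ for a fixed vector $e$ and some real numbers $t_n$. Indeed, summing coordinates gives $n=t_n\sigma(e)+O(1)$. Hence $\sigma(e)\ne0$, and~\eqref{eq:disc} holds with $\mu=e/\sigma(e)$.
\end{remark}

\begin{lemma}\label{lem:pisot}
If $\tau_h$ is ultimately Pisot for some $h\ge1$, then $\xx$ has bounded $h$-discrepancy, and an expansion bound can be computed.
\end{lemma}

\begin{proof}
Write $M=M_h$ and $P=P_h$. Let $e$ be a real eigenvector for the Pisot eigenvalue $\theta$, and let $\pi$ be the projection with kernel $\RR e$ onto the $M$-invariant complement of $\RR e$. It commutes with $M$, and $M\pi$ has spectral radius less than $1$. Therefore
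\[
B=K\sum_{m\ge0}\|M^m\pi\|<\infty.
\]
Applying~\eqref{eq:rec} to $n$, to its parent, and so on down to $0$, we write $P(n)$ as a finite sum $\sum_m M^mc_m$ with $\|c_m\|<K$. So $\|\pi P(n)\|\le B$, and Remark~\ref{rem:line} gives bounded $h$-discrepancy. Since $M-\theta\,\mathrm{Id}$ vanishes on $e$,
\[
f(n)-\theta n=\sigma\bigl((M-\theta\,\mathrm{Id})P(n)\bigr)=\sigma\bigl((M-\theta\,\mathrm{Id})\pi P(n)\bigr).
\]
Hence $(\theta,C)$ is an expansion bound for every $C\ge K+B\|M-\theta\,\mathrm{Id}\|$.

The entries of $\pi$ lie in $\mathbb{Q}(\theta)$ and can be computed exactly. Search for $p\ge1$ with $\|M^p\pi\|\le1/2$. Then $B\le2K\sum_{m<p}\|M^m\pi\|$, which yields a value of $C$.
\end{proof}

\begin{lemma}\label{lem:lift}
If $\xx$ has bounded $2$-discrepancy, then it has bounded $k$-discrepancy for every $k\ge1$.
\end{lemma}

\begin{proof}
Choose $p$ with $|\tau^p(b)|\ge k-1$ for all letters $b$, and put $g(n)=|\tau^p(\xx\interv{0}{n})|$. The length-$k$ factors of $\xx$ starting at positions $g(n),\ldots,g(n+1)-1$ lie within the occurrence of $\tau^p(\xx[n]\xx[n+1])$ at position $g(n)$. So $P_k(g(n+1))-P_k(g(n))$ depends only on $\xx[n]\xx[n+1]$. Summing, we get $P_k(g(n))=LP_2(n)$ for a fixed matrix $L$. The gaps of $g$ are bounded, so for $g(n)\le N<g(n+1)$ we have
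\[
P_k(N)=LP_2(n)+O(1)=nL\mu+O(1),
\]
where $P_2(n)=n\mu+O(1)$. Remark~\ref{rem:line} concludes the proof.
\end{proof}

We arrive at the theorem of Couvreur et al.

\begin{theorem}\label{thm:main}
Let $\xx$ be the fixed point $\tau^\omega(a)$ of a prolongable primitive substitution $\tau$.
\begin{enumerate}
\item If $\tau$ is ultimately Pisot, then the abelian complexity $\abk{1}$ is bounded and $\Ntau$-automatic.
\item If $\tau_2$ is ultimately Pisot, then $\abk{k}$ is bounded and $\Ntau$-automatic for every $k\ge1$.
\end{enumerate}
In both cases, a DFAO for the complexity can be computed from $\tau$, $a$, and $k$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:pisot}, with $h=1$ or $h=2$, gives bounded $h$-discrepancy and a computable expansion bound, hence a computable $R$. In the second case, Lemma~\ref{lem:lift} gives bounded $k$-discrepancy. Now apply Proposition~\ref{pro:automaton}. An automatic sequence takes finitely many values, so it is bounded.
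\end{proof}

\subsection{Beyond the Pisot condition}

The rest of the paper is not needed for Theorem~\ref{thm:main}. The next result says that Proposition~\ref{pro:automaton} applies in every case where automaticity is possible. For Parry words and $k=1$, it is due to Turek~\cite{TurekParry}. The implication (1)$\Rightarrow$(2) is the standard link between balance and discrepancy; compare~\cite[Proposition~7]{Adamczewski}.

\begin{theorem}\label{thm:iff}
Let $\xx$ be the fixed point of a prolongable primitive substitution $\tau$, and let $k\ge1$. The following are equivalent:
\begin{enumerate}
\item $\abk{k}$ is bounded;
\item $\xx$ has bounded $k$-discrepancy;
\item $\abk{k}$ is $\Ntau$-automatic.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (3)$\Rightarrow$(1) is clear.

Assume that $\abk{k}\le B$. Fix $u\in\LL_k$ and let $D(n)$ be the $u$-coordinate of $P_k(n)$. The number $D(m+n)-D(m)$ counts $u$ in $\xx\interv{m}{m+n+k-1}$. As $m$ varies, it takes at most $B$ values and moves by steps of at most $1$. Hence $|D(m+n)-D(m)-D(n)|\le B$. For $m,n\ge1$ it follows that $|D(mn)-mD(n)|\le mB$, and by symmetry that
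\[
\left|\frac{D(n)}{n}-\frac{D(m)}{m}\right|\le\frac Bn+\frac Bm.
\]
So $D(m)/m$ has a limit $\mu_u$, and $|D(n)-n\mu_u|\le B$. This proves (2).

Assume (2). By~\eqref{eq:rec}, $f(n)=\sigma(M_kP_k(n))=\theta n+O(1)$ with $\theta=\sigma(M_k\mu)\ge0$. Choose $p$ with $|\tau^p(b)|\ge2$ for all letters $b$. The $p$th iterate of $f$ satisfies $2n\le f^p(n)=\theta^pn+O(1)$, so $\theta>1$. There is thus an expansion bound, and Proposition~\ref{pro:automaton} gives (3).
\end{proof}

\subsection{Application to a binary Pisot sequence}

In the second part of Theorem~\ref{thm:main}, the hypothesis has to bear on $\tau_2$ and not only on $\tau$. The Thue--Morse sequence is a known witness~\cite[Corollary~4.10]{BC}. This remains so when the characteristic polynomial of $\tau$ is irreducible.

\begin{example}
The substitution $\tau\colon0\mapsto0110,\ 1\mapsto10001$ has characteristic polynomial $X^2-4X-2$, the minimal polynomial of the Pisot number $2+\sqrt6$. Let $\xx=\tau^\omega(0)$. The substitution $\tau_2$ is
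\begin{align*}
00&\mapsto(01)(11)(10)(00),&10&\mapsto(10)(00)(00)(01)(10),\\
01&\mapsto(01)(11)(10)(01),&11&\mapsto(10)(00)(00)(01)(11).
\end{align*}
The linear form $\lambda$ giving the weights $1,-4,2,2$ to $00,01,10,11$ satisfies $\lambda M_2=\lambda$. By~\eqref{eq:rec}, appending a digit $d$ to $n$ adds $\lambda c(y_n,d)$ to $\lambda P_2(n)$. The digit $2$ leads from the block $y_0=01$ to $10$ and adds $-2$. The digit $3$ then leads back to $01$ and adds $4$. Hence $\lambda P_2(n)=2m$ when $\rep(n)=(23)^m$, whereas $\lambda P_2(n)=-2$ when $\rep(n)=20^m$. These two facts rule out $\lambda P_2(n)=n\lambda(\mu)+O(1)$. By Theorem~\ref{thm:iff}, $\abk{2}$ is unbounded.
\end{example}

\section{Open problems and questions}
\label{sec:open}

We have not implemented the construction, and the bound on the number of states that comes from Lemma~\ref{lem:finite} is very large.

\begin{question}
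For a fixed $\tau$ with $\tau_2$ ultimately Pisot, how does the size of the minimal DFAO for $\abk{k}$ grow with $k$?
\end{question}

Theorem~\ref{thm:iff} settles the bounded case. In the unbounded case, the $2$-abelian complexity of the Thue--Morse sequence is $2$-regular~\cite{PRRV}, while~\cite{ARRSS} shows that regularity can fail for automatic sequences.

\begin{question}
If $\tau$ is ultimately Pisot but $\tau_2$ is not, must $\abk{k}$ be regular in $\Ntau$?
\end{question}

\end{document}
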